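\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{How many queries show that a function is low-dimensional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f:\R^n\to\{-1,1\}$ is a \emph{linear $k$-junta} if it depends only on the projection of its input to a $k$-dimensional subspace. De, Mossel and Neeman proved that linear $k$-juntas of Gaussian surface area at most $s$ can be tested with $\mathsf{poly}(k,s,1/\eps)$ non-adaptive queries, and that $s^{1/10}$ such queries are needed. We determine the polynomial. For every $k\ge6$ and any constant slack in the surface area, the non-adaptive query complexity is
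\[
\widetilde\Theta\Big(\frac{k^2}{\eps}\Big(\frac s\eps\Big)^{2-\frac{2}{k+2}}\Big),
\]
simultaneously in $k$, $s$ and $\eps$. The upper bound holds for all $k\ge1$. For $k=1$ we raise the lower bound to $\widetilde\Omega(\sqrt s)$.
\end{abstract}

\section{Introduction}

A property tester queries an unknown function at a few points and decides whether it belongs to a given class or is far from it. The tester is \emph{non-adaptive} if it chooses all its queries before seeing any answer. For $k$-juntas on the Boolean cube, the non-adaptive query complexity is $\widetilde\Theta(k^{3/2}/\eps)$ in a wide range of parameters~\cite{Bla08,CSTWX17}.

De, Mossel and Neeman~\cite{DMN19} introduced a basis-free version of this problem. For a subspace $V\subseteq\R^n$, call $f:\R^n\to\{-1,1\}$ a \emph{$V$-junta} if $f(x)$ depends only on the orthogonal projection $\Pi_Vx$. Call it a \emph{linear $k$-junta} if this holds for some $V$ of dimension at most $k$. The distance between two functions is the probability that they differ at a standard Gaussian point. No tester exists without a regularity condition, so one bounds the Gaussian surface area $\Gamma(f)$. A \emph{tester with slack $\eta$} must, with probability at least $2/3$,
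\begin{enumerate}
\item accept if $f$ is a linear $k$-junta with $\Gamma(f)\le s$;
\item reject if $f$ is $\eps$-far from every linear $k$-junta $g$ with $\Gamma(g)\le(1+\eta)s$.
\end{enumerate}
The main theorem of~\cite{DMN19} is a non-adaptive tester with slack $\eps$ that makes $\mathsf{poly}(k,s,1/\eps)$ queries, whatever the value of $n$. It estimates about $k^2s^4/\eps^{14}$ inner products, each to inverse polynomial accuracy. The accompanying lower bound is $s^{1/10}$.

\begin{question}
How many non-adaptive queries are needed to test linear $k$-juntas, in terms of $k$, $s$ and $\eps$?
\end{question}

Throughout, $s\ge1$, and $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide absolute constants and absolute powers of $\log(ks/\eps)$. Put
\[
N^*(k,s,\eps)=\frac{k^2}{\eps}\Big(\frac s\eps\Big)^{2-\frac2{k+2}}.
\]
\begin{theorem*}
Fix any slack $\eta\in(0,1]$. For all $k\ge6$, all $s\ge1$ and all $\eps$ below an absolute constant, the non-adaptive query complexity of testing linear $k$-juntas is $\widetilde\Theta(N^*(k,s,\eps))$.
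\end{theorem*}

The upper bound is Theorem~\ref{thm:ub} and the lower bound is Theorem~\ref{thm:lb}. For $k\ge\log(s/\eps)$ the answer is $\widetilde\Theta(k^2s^2/\eps^3)$. The upper bound holds for every $k\ge1$, and a small slack costs a factor of about $\eta^{-3}$. In the setting $\eta=\eps$ of~\cite{DMN19} it gives $\widetilde O(k^2s^{2-2/(k+2)}/\eps^6)$ queries.

We do not settle the cases $k\le5$. There we prove a lower bound of $\widetilde\Omega(s^{\min\{k/2,\,2k/(k+2)\}})$, which does not match our tester. We also do not determine the dependence on $\eta$. Only queries are counted: the tester ends with a search over subspaces of $\R^{O(k)}$, which we do not claim to be fast.

\subsection{Related Work}

\paragraph{Testing linear juntas.} A later paper of De, Mossel and Neeman~\cite{DMN21} gives a tolerant tester, with no slack, that makes $k^{\mathsf{poly}(s/\eps)}$ queries. We know of no published improvement to the polynomial upper or lower bound of~\cite{DMN19}. From these two papers we take the plan of testing whether the gradients of a smoothed version of $f$ lie near a $k$-dimensional subspace.

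\paragraph{Testing surface area.} Kothari, Nayyeri, O'Donnell and Wu~\cite{KNOW14} test surface area through noise sensitivity, and Neeman~\cite{Nee14} showed that their test works with any slack. Lemma~\ref{lem:round} is Neeman's argument combined with a random restriction.

\paragraph{Sketching matrices.} The factor $k^2$ in our lower bound comes from the difficulty of recognizing a low-rank matrix from linear measurements. The closest result is Yang's nearly quadratic lower bound for sketching Schatten norms~\cite{Yan26}, proved by matching moments of singular values. We need a version with a rank gap and with noisy measurements, and prove it in Appendix~\ref{app:rank}. It uses moment matching as in~\cite{WY19} and a second moment computation as in~\cite{LW16}.

\subsection{Techniques}

Our tester picks one random subspace of dimension $O(k)$ and queries $f$ on many spheres parallel to it, of radius about $\delta=\eps/s$. If $f$ is a linear $k$-junta, the first moments of $f$ on these spheres lie exactly in a common $k$-dimensional subspace. If $f$ is far, they do not. To show this we isolate the gradient by interpolating over the radius, as in Pisier's bound on the $K$-convexity constant~\cite{Pis89}.

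A far function may deviate from a given subspace by $\tau\ge\delta$ on only an $\eps\delta/\tau$ fraction of the spheres, so we try every dyadic $\tau$. Plain sampling finds a first moment to accuracy $\tau$ with $\tau^{-2}$ queries. Stratified sampling, as used in discrepancy theory~\cite{Bec84}, exploits the bound on the surface area and needs $(\delta\tau)^{-k/(k+1)}$. The worst case is the crossover $\tau=\delta^{k/(k+2)}$, which produces the exponent in $N^*$. For large $k$, an analysis by leverage scores~\cite{SS11} keeps the dependence on $k$ quadratic.

For the lower bound we hide a signal in the phase of a square wave, under noise placed at every scale of a dyadic grid. For small $k$ the noise is arranged so that only a $\delta^{2/(k+2)}$ fraction of the cells of the grid carry information, and these cells are clustered. A dense group of queries then misses all of them. A spread-out group meets many, but sees the signal with unrelated signs. We make this precise by viewing the noise as Brownian motion on a tree and resampling its sign between zeros, a device borrowed from Lupu~\cite{Lup16}.

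\section{Preliminaries}

We write $\gamma$ for the standard Gaussian measure, and $\varphi,\Phi$ for its density and distribution function on $\R$. The letters $c,C$ denote positive absolute constants that may change from line to line. The surface area of a Borel set $A$ is $\Gamma(A)=\liminf_{r\to0}\gamma(A_r\setminus A)/r$, where $A_r$ is its $r$-neighborhood, and $\Gamma(f)=\Gamma(\{f=1\})$. For a positive semidefinite matrix $M$, $\tail(M)$ is the sum of all but the $k$ largest eigenvalues. Thus $\min_{\dim V\le k}\E\dist(v,V)^2=\tail(\E vv^T)$ for a random vector $v$.

\subsection{Inequalities in Gaussian space}

For $f:\R^n\to\{-1,1\}$, an angle $\delta\in(0,\pi/2)$ and independent $x,z\sim\gamma$, let
\[
F(x)=\E_zf(x\cos\delta+z\sin\delta),\qquad \NS_\delta(f)=\Pr[f(x)\ne f(x\cos\delta+z\sin\delta)]=\tfrac12\E|f-F|.
\]
\begin{itemize}
\item[(G1)] $\NS_\delta(f)\le\sqrt{2/\pi}\,\delta\,\Gamma(f)$~\cite{Led94}.
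\item[(G2)] Unless $f$ is a.e.\ constant, $\Phi^{-1}((1+F)/2)$ is $\cot\delta$-Lipschitz~\cite{BL96}.
\item[(G3)] For Lipschitz $g$, $\E|g(x)-g(z)|\le\sqrt{\pi/2}\,\E|\nabla g|$~\cite{Pis86}.
\item[(G4)] For smooth Lipschitz $g$, $\int\Gamma(\{g>t\})\,dt\le\E|\nabla g|$~\cite{BH97}.
\item[(G5)] For a seminorm $\|\cdot\|$ and $t>0$, $\Pr[\|z\|<t\E\|z\|]\le Ct$~\cite{Lat99}.
\item[(G6)] A polynomial $P(z)$ of degree two with values in a Euclidean space has $(\E|P|^j)^{1/j}\le j(\E|P|^2)^{1/2}$ for $j\ge2$ (hypercontractivity; see~\cite{OD14}).
\end{itemize}

\subsection{Random matrices and interpolation}
\begin{itemize}
\item[(M1)] The singular values of an $a\times b$ standard Gaussian matrix, $a\ge b$, lie within $\sqrt b+t$ of $\sqrt a$, except with probability $2e^{-t^2/2}$~\cite{DS01}.
\item[(M2)] If $X_i$ are independent centered symmetric $m\times m$ matrices with $X_i\preceq R\cdot\mathrm{Id}$ and $\|\sum\E X_i^2\|\le\sigma^2$, then $\Pr[\lambda_{\max}(\sum X_i)\ge t]\le m\exp(-t^2/(2\sigma^2+2Rt/3))$~\cite{Tro12}.
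\end{itemize}
By Lagrange's formula, every polynomial $P$ of degree less than $D$ satisfies
\begin{equation}\label{eq:lagrange}
P(0)=\sum_{i=1}^D\beta_iP(i^2),\qquad \beta_i=\prod_{l\le D,\ l\ne i}\frac{l^2}{l^2-i^2},\qquad|\beta_i|=\frac{2\,(D!)^2}{(D-i)!\,(D+i)!}\le2 .
\end{equation}

\section{Algorithm to test linear $k$-juntas}

\begin{theorem}\label{thm:ub}
Let $k\ge1$, $s\ge1$, $\eps\in(0,1/2]$ and $\eta\in(0,1]$. There is a non-adaptive tester with slack $\eta$ that makes at most $C\eta^{-3}N^*(k,s,\eps)\log^C(2ks/\eps\eta)$ queries.
\end{theorem}

The theorem follows from two lemmas. The first is the guarantee of the routine in Figure~\ref{fig:rank}.

\begin{lemma}\label{lem:rank}
Let $\delta=\eps/(100s)$. The routine \textsf{Test-rank} makes $\widetilde O(N^*(k,s,\eps))$ non-adaptive queries. With probability at least $0.9$,
\begin{enumerate}
\item it accepts if $f$ is a linear $k$-junta with $\Gamma(f)\le s$;
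\item it rejects if $f$ is $\eps$-far from every linear $k$-junta and $\NS_\delta(f)\le\eps/50$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:round}
Suppose that $\NS_\delta(f)\le(1+\eta/2)\sqrt{2/\pi}\,\delta s$ and that $f$ is within distance $\eps'$ of a $V$-junta. Then $f$ is within distance $10(\NS_\delta(f)+\eps')/\eta$ of a $V$-junta of surface area at most $(1+\eta)s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $\eps'=\eps\eta/20$ and $\delta=\eps'/(100s)$. Estimate $\NS_\delta(f)$ from $C/(\eta^2\delta s)=O(\eta^{-3}/\eps)$ independent pairs, and reject if the estimate exceeds $(1+\eta/4)\sqrt{2/\pi}\,\delta s$. Otherwise answer as \textsf{Test-rank} does with error parameter $\eps'$.

Completeness follows from (G1), Chebyshev's inequality and Lemma~\ref{lem:rank}. Now let $f$ be a function that must be rejected. If $\NS_\delta(f)>(1+\eta/2)\sqrt{2/\pi}\,\delta s$, the first step rejects with probability $0.9$. Otherwise $\NS_\delta(f)\le\eps'/50$, and Lemma~\ref{lem:round} shows that $f$ is $\eps'$-far from every linear $k$-junta. Then \textsf{Test-rank} rejects with probability $0.9$.
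\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We may assume that $f$ is not a.e.\ constant. Let $A=\{f=1\}$, $u=(1+F)/2$ and $h=\Phi^{-1}(u)$, so that $\E|1_A-u|=\NS_\delta(f)$. The function $\psi(r)=\sqrt{\pi/2}\,\Phi(-|r|)$ is a probability density, and $\psi\le2\varphi$. Put $g(x)=\int_{-\infty}^{h(x)}\psi$. Then $|1_A-g|\le2|1_A-u|$, and by (G2),
\[
\E|\nabla g|\le\sqrt{\pi/2}\,\cot\delta\cdot\E\min(u,1-u)\le(1+\eta/2)s .
\]
Choose $z\sim\gamma$ and a uniform $t\in[0,1]$. Consider the $V$-junta that equals $1$ exactly when $g(\Pi_Vx+\Pi_{V^\perp}z)>t$. By (G4) its expected surface area is at most $(1+\eta/2)s$. Its expected distance from $f$ is at most $2\NS_\delta(f)+2\eps'$. By Markov's inequality the two bounds in the lemma fail with probability at most $1-\eta/4$ and $\eta/5$, so some $(z,t)$ satisfies both.
\end{proof}

The rest of this section proves Lemma~\ref{lem:rank}. Call $f$ \emph{far} if it satisfies the hypotheses of item 2.

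\begin{figure}[tb]
\centering
\fbox{\begin{minipage}{0.94\linewidth}\small
\underline{\textsf{Parameters}}\quad $\delta=\eps/(100s)$ and $D=\lceil C\log(ks/\eps)\rceil$. The values of $m$, $J$ and $(N_j,q_j,\tau_j)_{0\le j\le J}$ are set in Section~\ref{sec:large} if $k\ge\log(s/\eps)$, and in Section~\ref{sec:small} otherwise.

\smallskip
\underline{\textsf{Testing algorithm}}
\begin{enumerate}
\item Sample a standard Gaussian matrix $Z\in\R^{n\times m}$.
\item For each level $j=0,\dots,J$, repeat the following \emph{trial} $N_j$ times independently.
\begin{enumerate}
\item Sample $x\sim\gamma$ and a uniform $i\in\{1,\dots,D\}$. Let $r=\frac i{2D}\sin\delta$. For $y\in S^{m-1}$ define
\[
g(y)=f\big(\sqrt{1-r^2}\,x+rZy\big),\qquad G(y)=\tfrac12\big(g(y)-g(-y)\big)\,y .
\]
\item Let $\hat v$ be the average of $G$ over a stratified sample of $q_j$ points of $S^{m-1}$.
\end{enumerate}
\item Accept if and only if there is a subspace $U\subseteq\R^m$ of dimension at most $k$ such that, for all $j$, every trial of level $j$ has $\dist(\hat v,U)\le\tau_j$.
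\end{enumerate}
\end{minipage}}
\caption{The routine \textsf{Test-rank}}\label{fig:rank}
\end{figure}

\subsection{First moments on small spheres}

In a trial, let $v=\E_yG(y)=\E_y[g(y)y]$, where $y$ is uniform on $S^{m-1}$. If $f$ is a $V$-junta, then $g$ is invariant under the reflection in the subspace $Z^TV$, so $v\in Z^TV$. Hence a linear $k$-junta is accepted whenever all trials are \emph{accurate}, meaning that $|\hat v-v|\le\tau_j$ at level $j$.

To analyze far functions, we compare $v$ with
\[
a(x)=\E_z[f(x\cos\delta+z\sin\delta)\,z]=\tan\delta\cdot\nabla F(x),\qquad|a(x)|\le1.
\]

\begin{lemma}\label{lem:escape}
Let $f$ be far and let $B=\{|F|<1/2\}$. Then $\gamma(B)\le\eps$, and every $V$ of dimension at most $k$ satisfies
\[
\E[1_B\dist(a,V)]\ge\eps\delta/2,\qquad\E\dist(a,V)^2\ge\eps\delta^2/4 .
\]
\end{lemma}
\begin{proof}
We have $\E|f-F|\le\eps/25$, which bounds $\gamma(B)$. Let $h$ be $2F$ truncated to $[-1,1]$. Then $|f-h|\le2|f-F|$, and $\nabla h=2\cdot1_B\nabla F$ almost everywhere. Obtain $x'$ from $x$ by resampling its component in $V^\perp$. For each value of the new component, $x\mapsto f(x')$ is a $V$-junta, so $\E|f(x)-f(x')|\ge2\eps$. Thus $\E|h(x)-h(x')|\ge1.8\eps$. Applying (G3) on the translates of $V^\perp$ gives $\E[1_B|\Pi_{V^\perp}\nabla F|]\ge\eps/2$. This implies the first inequality, and the second follows by Cauchy--Schwarz.
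\end{proof}

\begin{lemma}\label{lem:convex}
There is a vector $e=e(x,Z)$ with $\E|e|^2\le4D^216^{-D}$ such that, for almost every $Z$ and all even convex $\Psi:\R^m\to\R$,
\[
\E[\Psi(v)\mid Z]\ge\E_x\Psi\Big(\frac1{4D^2}\Big(\frac{Z^Ta(x)}m+e\Big)\Big).
\]
\end{lemma}
\begin{proof}
Let $t_i=i/(2D)$. Generate the center of the sphere as $x\cos\delta+\sqrt{1-t_i^2}\,z'\sin\delta$ with independent $x,z'\sim\gamma$; this has the right law. Let $\sum_l\phi_l$ be the Hermite expansion of $z\mapsto f(x\cos\delta+z\sin\delta)$. Then $\phi_1(z)=\inp{a(x)}z$ and $\E_{z'}G(y)=\sum_{l\text{ odd}}t_i^l\phi_l(Zy)\,y$.

By \eqref{eq:lagrange}, $\sum_i\beta_it_i^{l-1}$ equals $1$ for $l=1$ and $0$ for the other odd $l<2D$. For $l>2D$ its absolute value is at most $2D4^{-D}$. Each $Zy$ is a standard Gaussian vector and $\E yy^T=\mathrm{Id}/m$. Therefore
\[
\E\big[(D\beta_i/t_i)\,v\mid x,Z\big]=Z^Ta(x)/m+e
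\]
with $e$ as claimed. Since $|D\beta_i/t_i|\le4D^2$ and $\Psi(tv)\le\Psi(v)$ for $|t|\le1$, Jensen's inequality finishes the proof.
\end{proof}

By the choice of $D$, with probability $0.99$ over $Z$ we have
\begin{equation}\label{eq:e}
\E_x|e|^2\le(\eps\delta/kD)^{C},
\end{equation}
where $C$ can be made as large as we like.

We now define the stratified sample. In spherical coordinates, a uniform point of $S^{m-1}$ is a function of $m-1$ independent angles, and it is $1$-Lipschitz in each. Write $q$, a power of two, as a product of $m-1$ powers of two that are each at least $q^{1/(m-1)}/2$. Split the range of each angle into the corresponding number of equally likely intervals. This divides the sphere into $q$ parts of equal measure, and the sample consists of an independent uniform point from each part. Two independent points $y,y'$ from a random part satisfy
\begin{equation}\label{eq:diam}
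\E|y-y'|\le Cm\,q^{-1/(m-1)}.
\end{equation}

\begin{lemma}\label{lem:strat}
Let $\hat v$ be computed from a stratified sample of size $q$.
\begin{enumerate}
\item Given $g$, $\Pr[|\hat v-v|>(1+t)/\sqrt q]\le e^{-t^2/2}$.
\item If $\Gamma(f)\le s$, then $\E|\hat v-v|^2\le Cms\delta\,q^{-1-1/(m-1)}$, averaging also over $Z$ and $x$.
\item Given $g$ and a unit vector $\theta$ with $|\inp v\theta|\ge4/q$, $\Pr[|\inp{\hat v}\theta|\ge|\inp v\theta|/2]\ge1/28$.
\end{enumerate}
\end{lemma}
\begin{proof}
The estimate is unbiased and $|G|\le1$, so item 1 is McDiarmid's inequality.

For item 2, $\E|\hat v-v|^2=\frac1{2q}\E|G(y)-G(y')|^2$ with $y,y'$ as in \eqref{eq:diam}. For fixed $y,y'$, the arguments of $f$ in $g(y)$ and $g(y')$ are standard Gaussian vectors with correlation $\cos\vartheta$, where $2\sin(\vartheta/2)=r|y-y'|$. By (G1), $\Pr[g(y)\ne g(y')]\le Cs\delta|y-y'|$. Applying this to the pairs $(y,y')$, $(-y,-y')$ and $(y,-y)$ gives $\E|G(y)-G(y')|^2\le Cs\delta|y-y'|$. Now use \eqref{eq:diam}.

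For item 3, say $\mu=\inp v\theta>0$, and let $X=\inp{\hat v-v}\theta$ have variance $\sigma^2$. If $\sigma\le\mu/4$, use Chebyshev's inequality. Otherwise $\sigma\ge1/q$. As $X$ is a sum of independent centered terms bounded by $2/q$, we get $\E X^4\le7\sigma^4$. By H\"older's inequality, $\Pr[X\ge0]\ge(\E|X|)^2/(4\sigma^2)\ge\sigma^4/(4\E X^4)\ge1/28$.
\end{proof}

\subsection{The case $k\ge\log(s/\eps)$}\label{sec:large}

Here $N^*=\Theta(k^2s^2/\eps^3)$. Take $m=Ck$ as in Lemma~\ref{lem:l2}, and for a large constant $C_1$ set
\[
\Delta=\frac{c\,\eps\delta^2}{D^4m},\quad J=\Big\lceil\log_4\frac4\Delta\Big\rceil,\quad N_j=4^j\lceil C_1m\log m\rceil,\quad\tau_j^2=\frac{4^j\Delta}{C_1(J+1)} .
\]
By Lemma~\ref{lem:strat}(1) we can choose $q_j=\widetilde O(\tau_j^{-2})$ so that, for any $f$, all trials are accurate with probability $0.99$. This proves completeness. The number of queries is $2\sum_jN_jq_j=\widetilde O(m/\Delta)=\widetilde O(N^*)$.

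Let $f$ be far, and let $\Sigma=\E[vv^T\mid Z]$. Apply Lemma~\ref{lem:convex} with $\Psi=\dist(\cdot,U)^2$, and Lemma~\ref{lem:l2} with $M=\E aa^T$. Together with Lemma~\ref{lem:escape} and \eqref{eq:e}, they show that $\tail(\Sigma)\ge\Delta$ with probability $0.98$. Fix such a $Z$.

Let $\Sigma'=\Sigma+\frac\Delta{4m}\mathrm{Id}$ and $\ell(v)=v^T\Sigma'^{-1}v/m$. Then $\E\ell(v)\le1$ and $\ell(v)\le4^J$. The \emph{type} of $v$ is the least $j\ge0$ with $\ell(v)\le4^j$, so type $j$ has probability at most $4^{1-j}$. Define
\[
\hat\Sigma=\sum_{j=0}^J\frac1{N_j}\sum_{\text{trials of level }j\text{ and type }j}vv^T,\qquad\text{so that}\quad\E\hat\Sigma=\Sigma .
\]
After conjugation by $\Sigma'^{-1/2}$, each trial contributes a positive semidefinite matrix of norm at most $m/N_0$. By (M2) with $R=\sigma^2=m/N_0$, we have $\hat\Sigma\succeq\Sigma-\Sigma'/2$ with probability $0.99$. In that case $\tail(\hat\Sigma)\ge\Delta/4$.

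On the other hand, if all trials are accurate and the routine accepts, then
\[
\tail(\hat\Sigma)\le\sum_j\frac{4\tau_j^2}{N_j}\,\#\{\text{trials of level }j\text{ and type }j\}.
\]
The right side has expectation at most $16\Delta/C_1$, so it is below $\Delta/4$ with probability $0.99$. Hence the routine rejects with probability at least $0.9$.

\subsection{The case $k<\log(s/\eps)$}\label{sec:small}

Powers of $k$ are now absorbed by $\widetilde O$. Take $m=k+1$ and
\[
\tau_j=\frac{c\,2^j\delta}{D^2k^4},\quad J=\Big\lfloor\log_2\frac1{\tau_0}\Big\rfloor,\quad p_j=\frac{\eps\,2^{-j}}{J+1},\quad N_j=\Big\lceil\frac{CkJ}{p_j}\Big\rceil .
\]
Let $q_j$ be the least power of two above $K_0\min\{\tau_j^{-2},(\tau_0\tau_j)^{-k/(k+1)}\}$, where $K_0=\widetilde O(1)$ is sufficiently large. Note that $q_j\ge1/\tau_j$. The minimum is at most the geometric mean with weights $\frac1{k+2}$ and $\frac{k+1}{k+2}$, which equals $\tau_j^{-1}\tau_0^{-k/(k+2)}$. Hence
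\[
N_jq_j=\widetilde O\big(\eps^{-1}\tau_0^{-1-k/(k+2)}\big)=\widetilde O(N^*).
\]

Let $f$ be a linear $k$-junta with $\Gamma(f)\le s$. If the first term attains the minimum, a trial of level $j$ is inaccurate with probability at most $e^{-cK_0}$, by Lemma~\ref{lem:strat}(1). If the second does, Lemma~\ref{lem:strat}(2) bounds this probability by $Cks\delta\tau_0/(K_0\tau_j)\le Ck\eps2^{-j}/K_0$. By a union bound, all trials are accurate with probability $0.9$.

Let $f$ be far. By Lemma~\ref{lem:escape} and Lemma~\ref{lem:l1} applied to $1_Ba$, with probability $0.98$ the matrix $Z$ satisfies \eqref{eq:e} and $\E_x[1_B|\inp a{Z\theta}|]\ge c\eps\delta/k^3$ for all unit vectors $\theta$. Fix such a $Z$. Apply Lemma~\ref{lem:convex} with $\Psi(v)=(|\inp v\theta|-4\tau_0)_+$, keeping only $x\in B$. If the constant in $\tau_0$ is small, we get
\[
\E\Psi(v)\ge\frac{c\,\eps\delta}{D^2k^4}-\E_x|e|-4\tau_0\gamma(B)\ge4\eps\tau_0 .
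\]
Also $\Psi(v)\le\sum_{j\le J}4\tau_j\mathbf 1[|\inp v\theta|\ge4\tau_j]$. So for each $\theta$ there is a $j$ with $\Pr[|\inp v\theta|\ge4\tau_j]\ge p_j$. By Lemma~\ref{lem:strat}(3), some trial of that level has $|\inp{\hat v}\theta|\ge2\tau_j$, except with probability $e^{-N_jp_j/28}$.

With probability $0.99$ this holds for every $\theta$ in a $(\tau_0/2)$-net of $S^k$ of size $(C/\tau_0)^{k+1}$. Any subspace $U$ of dimension at most $k$ has a unit normal within $\tau_0/2$ of the net, and $|\hat v|\le1$. So for each $U$ some trial has $\dist(\hat v,U)>\tau_j$, and the routine rejects. This completes the proof of Lemma~\ref{lem:rank}.

\section{A matching lower bound}

\begin{theorem}\label{thm:lb}
There is an absolute constant $\eps_0>0$ with the following property. Let $s\ge1$, $\eps\le\eps_0$ and $n\ge200k$. Suppose that a non-adaptive algorithm with $N$ queries distinguishes, with probability $2/3$, linear $k$-juntas on $\R^n$ of surface area at most $s$ from functions that are $\eps$-far from all linear $k$-juntas.
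\begin{enumerate}
\item If $k\ge6$, then $N=\widetilde\Omega(N^*(k,s,\eps))$.
\item If $k\le5$ and $\eps=\eps_0$, then $N=\widetilde\Omega(s^{\min\{k/2,\,2k/(k+2)\}})$.
\end{enumerate}
\end{theorem}

The theorem applies to testers with any slack. Adding irrelevant coordinates changes neither the surface area nor the distance to linear $k$-juntas, so we may work in any dimension up to $200k$. Let $L=\log(ks/\eps)$. We may assume that $L$ is large and that $N\le e^{3L}$. Below, $o(1)$ refers to $L\to\infty$, and $K$ denotes a factor at most $L^C$ that may change from line to line.

By Yao's principle it suffices to construct two random functions with the following properties. The first is a yes-instance and the second a no-instance, each with probability $0.95$. For every fixed set of $N$ points, with $N$ below the claimed bound, their answers are within $0.1$ in total variation.

\subsection{The construction}

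The construction depends on a dimension $d<n$, a number $w=4^{-I_0}$ with $I_0\ge0$ an integer, and a polynomial $h$ of degree at most two. For a large constant $C_0$, put
\[
p=C_0\eps,\qquad\delta=\frac{L^4p}s,\qquad I=\lceil20L\rceil,\qquad\ell_i=2^i\delta,\qquad
\sigma_i=\begin{cases}4^iw&i\ge0,\\ \min(w,2^i)&i<0.\end{cases}
\]
Let $I_1\ge I_0$ be the least integer with $p\sigma_{I_1}\ge1$. Since $p\ge\delta/L^4$,
\begin{equation}\label{eq:block}
\ell_{I_1}\le2L^2\sqrt{\delta/w}.
\end{equation}

Let $\Pi:\R^n\to\R^d$ consist of $d$ rows of a uniformly random orthogonal matrix. Tile $\R^d$ by a uniformly shifted grid of cubes of side $\ell_{I_1}$, and subdivide dyadically down to side $\ell_{-I}$. A cube of side $\ell_i$ has \emph{level} $i$. The cubes of levels $I_1$, $I_0$, $0$ and $-I$ are called \emph{blocks}, \emph{roots}, \emph{cells} and \emph{leaves}. We write $x\in Q$ if $\Pi x\in Q$, and $Q^+$ for the parent of $Q$. Make the following independent choices.
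\begin{itemize}
\item Each block meeting the ball of radius $10\sqrt d$ about $0$ is \emph{active} with probability $p$. Other blocks are inactive.
\item Each root gets a uniform phase in $\R/\Z$.
\item Each cube $Q$ of level $i<I_0$ gets the phase $\sigma_i\xi_Q$, where $\xi_Q$ is a standard Gaussian.
\item Each cell gets a uniform sign. We write $\chi(x)$ for the sign of the cell containing $x$.
\end{itemize}
Let $H(x)$ be the sum of the phases of the cubes containing $x$. Let $\sq:\R/\Z\to\{-1,1\}$ be $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Define
\[
f_h(x)=\begin{cases}\chi(x)\sq(H(x)+h(x))&\text{if $x$ is in an active block,}\\1&\text{otherwise.}\end{cases}
\]
For a uniform phase $\phi$ we have
\begin{equation}\label{eq:sq}
\Pr[\sq(\phi+t)\ne\sq(\phi)]=2\dist(t,\Z).
\end{equation}

\begin{lemma}\label{lem:area}
If $d\le L^2$, then $\E\Gamma(f_h)\le Cs/L+2p\E|\nabla h|$.
\end{lemma}
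\begin{proof}
The boundary is piecewise smooth, so we bound the Gaussian area of the set where $f_h$ jumps. On average over the shift, the walls of the cubes of level $i$ have area $d/\ell_i$. At a point on a wall between cells, there is a jump with probability at most $2p$. Across a wall between siblings of level $i<0$, $H$ changes by a centered Gaussian of standard deviation $O(2^i)$, so by \eqref{eq:sq} there is a jump with probability $O(p2^i)$. The walls thus contribute at most $CpdI/\delta\le Cs/L$. The other jumps lie on level sets of $h$. Since $H(x)$ is uniform, the coarea formula bounds their expected area by $2p\E|\nabla h|$.
\end{proof}

Fix the queries, and from now on consider only cubes that contain a query. For $Q$ of level at most $I_0$, let $\bar h_Q$ be the mean of $h$ over the queries in $Q$. Let $X_Q\in\R/\Z$ be $\bar h_Q$ plus the phases of $Q$ and its ancestors. Given $h$, $\Pi$ and the grid, the values at the roots are independent and uniform, and for $Q$ of level $i<I_0$,
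\begin{equation}\label{eq:tree}
X_Q-X_{Q^+}=\sigma_i(\xi_Q+\omega_Q),\qquad\omega_Q=(\bar h_Q-\bar h_{Q^+})/\sigma_i .
\end{equation}
\emph{Rounding} means replacing the answer to an active query $x$ by $\chi(x)\sq(X_Q)$, where $Q$ is its leaf. By \eqref{eq:sq}, this changes that answer with probability at most $2|h(x)-\bar h_Q|$.

\subsection{The case $k\ge L^2$}

Here $N^*=\Theta(k^2s^2/\eps^3)$. The next lemma is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:sketch}
Let $m=100k$. There are distributions $\mathcal A_0,\mathcal A_1$ of a matrix $A\in\R^{m\times m}$ with the following properties as $k\to\infty$.
\begin{enumerate}
\item Under both, $\E\inp XA^2\le C\|X\|_F^2$ for every matrix $X$.
\item With probability $1-o(1)$, $A\sim\mathcal A_0$ has rank at most $k/5$, and $A\sim\mathcal A_1$ has at least $m/2$ singular values above $c\sqrt m$.
\item For fixed matrices $X_e$, the two laws of $(\inp{X_e}A)_e$ are within $o(1)$ in total variation if there are at most $m^2/\log^{24}m$ matrices. The same holds for $(\inp{X_e}A+\xi_e)_e$, with independent standard Gaussians $\xi_e$, if $\sum_e\|X_e\|_F^2\le m^2/\log^{24}m$.
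\end{enumerate}
\end{lemma}

Let $n=2m$, write $x=(y,z)\in\R^m\times\R^m$, and put $h(x)=\kappa\,y^TAz/m$ for a large constant $\kappa$. Then $\E|\nabla h|^2\le C$. With probability $1-o(1)$ under $\mathcal A_0$, $h$ depends on at most $2k/5$ directions. We claim that with probability $1-o(1)$ under $\mathcal A_1$,
\begin{equation}\label{eq:balanced}
\big|\E_x[\sq(\phi+h(x))\mid\Pi_Vx]\big|\le\tfrac12\qquad\text{for all $\phi$ and all $V$ with }\dim V\le2k .
\end{equation}
Indeed, given $\Pi_Vx$, $h$ is a quadratic polynomial on $V^\perp$. By interlacing, the vector $\lambda$ of eigenvalues of its quadratic part has $|\lambda|\ge c\kappa$. So $|\E e^{ith}|\le\prod_l(1+4t^2\lambda_l^2)^{-1/4}\le(2|t||\lambda|)^{-1/2}$. The function $\sq$ has mean zero and $j$th Fourier coefficient $O(1/|j|)$. The left side of \eqref{eq:balanced} is therefore at most $C\kappa^{-1/2}$.

Suppose first that $s/\eps\le L^{20}$, so that we need only prove $N=\widetilde\Omega(k^2)$. Take $f(x)=\sq(\phi+h(x))$ if $x_1\ge t$ and $f(x)=1$ otherwise, where $\phi$ is uniform and $t$ is a large constant. Then $\E\Gamma(f)\le\varphi(t)+2\E[1_{x_1\ge t}|\nabla h|]\le0.01$, so $\mathcal A_0$ gives yes-instances. By \eqref{eq:balanced}, $\mathcal A_1$ gives functions at distance at least $\Phi(-t)/4\ge\eps_0$ from every linear $k$-junta. The answers depend on $A$ through $N$ linear measurements, and Lemma~\ref{lem:sketch}(3) applies.

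Now suppose that $s/\eps>L^{20}$. Use $f_h$ with $d=\lceil10L\rceil$ and $w=1$. By Lemma~\ref{lem:area}, $\mathcal A_0$ gives yes-instances when $\eps_0$ is small. By \eqref{eq:block}, blocks have side at most $1/2$, and so measure at most $2^{-d}=o(p)$. By Chebyshev's inequality the active blocks have total measure at least $p/2$ with probability $1-o(1)$. Apply \eqref{eq:balanced} to the sum of any $k$-dimensional subspace and the row space of $\Pi$. It shows that $\mathcal A_1$ gives functions at distance at least $p/8\ge\eps$ from every linear $k$-junta.

For a fixed vector $z\neq0$ and $t<1$, $\Pr[|\Pi z|\le t\sqrt{d/n}\,|z|]\le(\sqrt e\,t)^d$~\cite{DG03}. So with probability $0.98$ there are at most $100pN$ active queries, and $|z|\le C\sqrt{n/d}\,|\Pi z|$ whenever $z$ is a query or a difference of two queries. Fix such $\Pi$, grid and active blocks. Then active queries have norm at most $C\sqrt m$, and queries in a common cube of level $i$ are within $C\sqrt m\,\ell_i$ of each other. For two active queries in such a cube, the matrices $yz^T/m$ differ by at most $C\ell_i$ in Frobenius norm.

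Hence every active cube $Q$ of negative level has $\omega_Q=\inp{Y_Q}A$ for a fixed matrix with $\|Y_Q\|_F\le C\delta$. Also, by Lemma~\ref{lem:sketch}(1), rounding changes some answer with probability at most $CN\ell_{-I}=o(1)$. By \eqref{eq:tree}, the rounded answers depend on $A$ only through the numbers $\inp{Y_Q}A+\xi_Q$, and $\sum_Q\|Y_Q\|_F^2\le CpNI\delta^2$. Lemma~\ref{lem:sketch}(3) now gives $N\ge k^2/(Kp\delta^2)=\widetilde\Omega(k^2s^2/\eps^3)$.

\subsection{The case $6\le k<L^2$}\label{sec:mid}

Powers of $k$ are now absorbed by $K$, and $\delta\le e^{-L/2}$. Let $d=k$ and $n=k+1$. Let $\zeta(x)$ be the coordinate of $x$ along the kernel of $\Pi$. Choose $w$ with $\frac14\delta^{2/(k+2)}<w\le\delta^{2/(k+2)}$. The two functions are $f_0$ (that is, $h=0$) and $f_\zeta$. The first is a yes-instance by Lemma~\ref{lem:area}, and Section~\ref{sec:far} shows that the second is a no-instance. Put
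\[
\rho=Np\delta^2/w .
\]
We show that the answers are indistinguishable if $\rho\le L^{-C}$. This suffices, because $w/(p\delta^2)=\widetilde\Omega(N^*)$. In this section $\omega_Q$ always refers to $h=\zeta$.

For a unit vector $z$, $|\Pi z|$ has density proportional to $t^{k-1}(1-t^2)^{-1/2}$ on $[0,1]$. Hence
\begin{equation}\label{eq:cap}
\Pr[|\Pi z|\le t]\le t^k .
\end{equation}
In particular, with probability $0.99$ all pairs of queries satisfy $|x-x'|\le(100N^2)^{1/k}|\Pi(x-x')|$. On this event, rounding changes some answer with probability $o(1)$.

\paragraph{The geometry of the queries.}
Let $\nu_x(r)$ be the number of queries within distance $r$ of $x$ in $\R^n$. A query $x$ is \emph{crowded at level} $i\ge0$ if $\nu_x(\ell_i/k)>L^4Np\sigma_i$. This does not depend on any random choice, and it is impossible for $i\ge I_1$. If $x$ is not crowded at any level $\ge i$, then
\begin{equation}\label{eq:density}
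\nu_x(r)\le KNpw\,(r/\delta)^2\qquad\text{for all }r\ge\ell_i .
\end{equation}
For $i\ge0$, let $\Theta_i$ be the sum of $|x-x'|^4$ over ordered pairs of queries in a common cube of level $i$, with $x$ not crowded at any level $\ge i$. For $2^j<w$, let $\Lambda_{x,j}$ be the maximum of $|x-x'|/2^j$ over the queries $x'$ in the same cube of level $j+1$ as $x$.

\begin{claim}\label{clm:geom}
We have $p\,\sigma_i^{-3}\E\Theta_i\le K\rho^2$. If $x$ is not crowded at any level, then $\E\Lambda_{x,j}^4\le K(\delta/w)^4$.
\end{claim}
\begin{proof}
Fix $x$ as in the definition of $\Theta_i$. The queries within distance $\ell_i$ of $x$ contribute at most $KNp\sigma_i\ell_i^4$. At most $\min(N,KNp\sigma_i4^l)$ queries have distance in $(2^{l-1}\ell_i,2^l\ell_i]$. By \eqref{eq:cap} and $k\ge6$, each shares the cube of $x$ with probability at most $(2\sqrt k\,2^{-l})^6$. Summing over $l\ge1$ and over $x$ gives $\E\Theta_i\le KN^2p\sigma_i\ell_i^4$. Since $\ell_i^2/\sigma_i=\delta^2/w$, the first bound follows.

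For the second, let $t\ge2\sqrt k$ and $r=t2^j\delta/w\le t\delta$. If $\Lambda_{x,j}\ge t\delta/w$, some query $x'$ has $|x-x'|\ge r$ and $|\Pi(x-x')|\le2\sqrt k\,wr/t$. Group the $x'$ by distance in $[2^lr,2^{l+1}r)$. By \eqref{eq:cap} and \eqref{eq:density}, this has probability at most
\[
\sum_{l\ge0}KNpw\,4^lt^2\Big(\frac{2\sqrt k\,w}{2^lt}\Big)^k\le KNpw^{k+1}t^{-4}\le Kt^{-4}.
\]
The last step uses $Npw^{k+1}=\rho\,w^{k+2}/\delta^2\le1$. The probability is also at most $KNt^{-6}$. Integrating the smaller bound against $t^3\,dt$ proves the claim.
\end{proof}

A cube of level $i\ge0$ is \emph{irregular} if at least one of the following holds, and \emph{regular} otherwise:
\begin{itemize}
\item[(a)] it contains a query that is crowded at level $i$;
\item[(b)] it contains more than $L^4Np\sigma_i$ queries;
\item[(c)] it contains two queries at distance more than $\sigma_i$.
\end{itemize}
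This depends only on $\Pi$ and the grid. A cube of level at least $I_0$ is \emph{alive} if its block is active. A cube $Q$ of level $0\le i<I_0$ is alive if $Q^+$ is alive and $\dist(X_Q,\frac12\Z)\le L^2\sigma_i$. Each $X_Q$ is uniform, so for both functions, given $\Pi$ and the grid,
\begin{equation}\label{eq:alive}
\Pr[Q\text{ is alive}]\le4L^2p\sigma_i .
\end{equation}

\begin{claim}\label{clm:regular}
For both functions, with probability $1-o(1)$ every alive cube is regular.
\end{claim}
\begin{proof}
Among the queries crowded at level $i$, choose a maximal set with pairwise distances above $2\ell_i/k$. The balls of radius $\ell_i/k$ about its points are disjoint, so it has at most $1/(L^4p\sigma_i)$ points. The balls of twice that radius cover the crowded queries. Each of them meets, on average over the shift, at most $(1+4/k)^k\le e^4$ cubes of level $i$. Also, at most $1/(L^4p\sigma_i)$ cubes satisfy (b). By \eqref{eq:alive}, summed over $O(L)$ levels, some alive cube satisfies (a) or (b) with probability $O(1/L)$.

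Outside this event, an alive cube of level $i$ contains no query crowded at a level $\ge i$, because its ancestors are alive. At most $\Theta_i/\sigma_i^4$ cubes with this property satisfy (c). By \eqref{eq:alive} and Claim~\ref{clm:geom}, one of them is alive with probability at most $K\rho^2$.
\end{proof}

\paragraph{A transcript that determines the answers.}
View the roots and their descendants as a forest. The edge from $Q^+$ to $Q$ has the level $i$ of $Q$. Make it a segment of unit length, and extend $X$ along it by $dX=\sigma_i(dB+\omega_Q\,dt)$ for $f_\zeta$ and by $dX=\sigma_i\,dB$ for $f_0$. The standard Brownian motions $B$ on different edges are independent. This agrees with \eqref{eq:tree}.

The \emph{base} of the edge is $Q^+$ if $i\ge0$, and the cell containing $Q$ if $i<0$. The edge is \emph{eligible} if its base and all larger cubes containing the base are regular. It is \emph{revealed} if it is eligible and its base is alive. The \emph{transcript} consists of $\Pi$, the grid, the active blocks, the values at the active roots, and the paths on the revealed edges. It can be generated from the top down. Given the transcript, answer an active query $x$ by $\chi(x)\sq(X_Q)$, where $Q$ is the smallest cube containing $x$ whose value is in the transcript.

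For both functions, these simulated answers equal the true ones with probability $0.99-o(1)$. To see this, assume the conclusion of Claim~\ref{clm:regular}, that rounding changes no answer, and that all $|\xi_Q|\le C\sqrt L$. If the cell of $x$ is alive, the simulated answer is the rounded one. Otherwise $Q$ has level $i\ge0$ and is not alive, while $Q^+$ is alive and regular. Then $H(x)+h(x)$ is within $CL^{3/2}\sigma_i+\sigma_{i+1}<L^2\sigma_i$ of $X_Q$, so $\sq$ takes the same value at both.

\paragraph{Hiding the sign of the drift.}
Cut each revealed edge of level $\ge0$ at the first point, if any, where $X\in\frac12\Z$. The cuts divide the revealed forest into \emph{pieces}, each indexed by the root or the edge at which it starts. Multiply $X$ on each piece $P$ by an independent uniform sign $\varsigma_P$.

Negation fixes $0$ and $\frac12$ in $\R/\Z$, so the paths remain continuous. The cuts and the revealed edges do not change. Neither does the law of the simulated answers: the values used in a given cell lie in one piece, $\sq$ is odd almost everywhere, and $\chi$ absorbs the sign. For $f_0$ the law of the transcript is unchanged. For $f_\zeta$ the drift on $P$ becomes $\varsigma_P\omega$, and the signs are not part of the transcript.

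Let $M_P=\int_P\omega\,dB$ and $T_P=\int_P\omega^2\,dt$. If the edges are run from the top down, the integrands are predictable. By Girsanov's theorem, averaged over the signs, the likelihood ratio of the modified transcript of $f_\zeta$ to that of $f_0$ is $\prod_Pe^{-T_P/2}\cosh M_P$. Take all further expectations under $f_0$. We have $\log\cosh t\ge t^2/2-t^4/12$ and $\E M_P^2=\E T_P$. Also $\E M_P^4\le C\E T_P^2$ by the Burkholder--Davis--Gundy inequality. So the Kullback--Leibler divergence between the transcripts is
\begin{equation}\label{eq:kl}
\sum_P\E\big[T_P/2-\log\cosh M_P\big]\le C\sum_P\E T_P^2 .
\end{equation}

\begin{claim}\label{clm:pieces}
$\sum_P\E T_P^2\le K\rho^2$.
\end{claim}
\begin{proof}
There are $O(L)$ levels. By Cauchy--Schwarz it is enough to treat the part $T_{P,j}$ of $T_P$ that comes from edges of one level $j$. Their bases have level $b=\max(j+1,0)$. The portion of an edge below a cut shares its piece with no other edge of level $j$. Hence $\sum_PT_{P,j}^2$ is at most the sum of $\omega_Q^2\omega_{Q'}^2$ over ordered pairs of eligible edges of level $j$ whose bases are alive and lie in one piece.

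Fix $\Pi$ and the grid. Let $R$, of level $i\le I_0$, be the smallest cube containing both bases. We claim that the pair is counted with probability at most $Kp\sigma_i(\sigma_b/\sigma_i)^4$. If $i=b$, this is \eqref{eq:alive}. If $i>b$, then $R$ must be alive. In addition, two independent Brownian paths from $X_R$, each of total variance $t\ge\sigma_i^2/16$, must avoid $\frac12\Z$ and end within $L^2\sigma_b$ of it. By the reflection principle, a path killed on $\frac12\Z$ has density at most $Cy/t$ at distance $y$ from that set. So each path succeeds with probability at most $K(\sigma_b/\sigma_i)^2$, as required.

It remains to show, for each $i\ge b$, that
\begin{equation}\label{eq:term}
p\,\sigma_b^4\sigma_i^{-3}\sum_{R\text{ of level }i}W_R^2
\end{equation}
has expectation at most $K\rho^2$. Here $W_R$ is the sum of $\omega_Q^2$ over the eligible edges of level $j$ inside $R$. If $W_R\ne0$, then $R$ and its ancestors are regular.

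Suppose that $2^j\ge w$, so that $\sigma_j\ge\sigma_b/4$. Let $n_R$ be the number of queries in $R$. By the law of total variance,
\[
\sigma_j^2W_R\le\sum_{x\in R}(\zeta(x)-\bar\zeta_R)^2\le\frac1{2n_R}\sum_{x,x'\in R}|x-x'|^2\le\Big(\sum_{x,x'\in R}|x-x'|^4\Big)^{1/2}.
\]
So \eqref{eq:term} is at most $Cp\sigma_i^{-3}\Theta_i$, and Claim~\ref{clm:geom} applies.

Suppose that $2^j<w$, so that $\sigma_j=2^j$ and $\sigma_b=w$. Then $W_R\le\sum_x\Lambda_{x,j}^2$, where $x$ runs over the queries in $R$ that are not crowded at any level. By (b) and Cauchy--Schwarz, $W_R^2\le L^4Np\sigma_i\sum_x\Lambda_{x,j}^4$. By Claim~\ref{clm:geom}, the expectation of \eqref{eq:term} is at most $Kp^2N^2\delta^4/\sigma_i^2\le K\rho^2$.
\end{proof}

By \eqref{eq:kl}, Claim~\ref{clm:pieces} and Pinsker's inequality, the answers of $f_0$ and $f_\zeta$ are within $0.02+o(1)$ in total variation.

\subsection{$f_\zeta$ is far from a linear $k$-junta}\label{sec:far}

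For a unit vector $v$, let $x^v=x-2\inp xvv$ and $\Delta_v=\Pr_x[f_\zeta(x)\ne f_\zeta(x^v)]$. Every linear $k$-junta on $\R^{k+1}$ is invariant under one of these reflections. So the distance of $f_\zeta$ from linear $k$-juntas is at least $\frac12\inf_v\Delta_v$. As $p=C_0\eps$, it suffices to show that $\inf_v\Delta_v\ge cp$ with probability $1-o(1)$.

Fix $v$, $\Pi$ and the grid. The points with $|\Pi x|\le10\sqrt k$ and $\frac1{16}\le|\inp xv|\le\frac18$ have measure at least $0.03$. Each is active with probability $p$; condition on this. If $x$ and $x^v$ lie in different cells, their values differ with probability $1/2$, because of $\chi$. If they lie in the same cell, then $t=\zeta(x)-\zeta(x^v)$ satisfies $\frac1{10}\le|t|\le\frac14$. The difference $\Xi=H(x)-H(x^v)$ is symmetric and independent of the phase of the root. By \eqref{eq:sq}, the values differ with probability $2\E\dist(\Xi+t,\Z)\ge\dist(2t,\Z)\ge1/5$. Thus $\E\Delta_v\ge cp$.

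The choices made in different blocks are independent, and those in one block change $\Delta_v$ by at most twice its measure. By McDiarmid's inequality, $\Delta_v\ge\E\Delta_v/2$ except with probability $\exp(-cp^2/\ell_{I_1}^k)$. Since $w\ge\delta^{1/4}/4$ and $k\ge6$, \eqref{eq:block} gives $\ell_{I_1}^k\le K\delta^{9/4}$. So this probability is at most $\exp(-\delta^{-1/5})$, and we can take a union bound over an $e^{-CL}$-net of $S^k$, which has size $e^{O(L^3)}$.

Finally, $f_\zeta$ jumps only on walls of leaves and, within a leaf, at values of $\zeta$ spaced $1/2$ apart. The points within distance $t$ of these sets have measure at most $Ckt/\ell_{-I}$. Since $|x^v-x^{v'}|\le4|v-v'||x|$, moving $v$ to the net changes $\Delta_v$ by $o(p)$. This completes the proof of item 1 of Theorem~\ref{thm:lb}.

\subsection{The case $k\le5$}

Use $f_0$ and $f_\zeta$ with $d=k$, $n=k+1$ and $w=1$. Now $p$ is a constant and $\ell_{I_1}=O(\delta)$, so the argument of Section~\ref{sec:far} applies. Let $\lambda_x$ be the maximum of $|x-x'|/|\Pi(x-x')|$ over the other queries $x'$. By \eqref{eq:cap}, $\Pr[\lambda_x\ge t]\le Nt^{-k}$. With probability $0.99$ every $\lambda_x$ is at most $t_0=(100N^2)^{1/k}$, and then rounding is harmless. Given $\Pi$ and the grid, \eqref{eq:tree} bounds the divergence between the rounded answers by $\frac12\sum_Q\omega_Q^2\le K\delta^2\sum_x\lambda_x^2$. Integrating the tail bound gives $\E\sum_x\min(\lambda_x,t_0)^2\le K(N^{1+2/k}+N^{4/k})$. A successful algorithm therefore has $N^{1+2/k}+N^{4/k}\ge s^2/K$, which is item 2.

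\appendix
\section{Random projections preserve the distance to low rank}

The first lemma is a one-sided form of a known property of random projections; compare~\cite{CEMMP15}.

\begin{lemma}\label{lem:l2}
There is an integer $C$ such that, for $m=Ck$, every $M\succeq0$ and a standard Gaussian $Z\in\R^{n\times m}$, we have $\tail(Z^TMZ)\ge\frac m8\tail(M)$ with probability $0.99$.
\end{lemma}
\begin{proof}
Let $b$ be a large integer constant and $m=100bk$. We may assume that $M$ is diagonal with entries $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros if necessary. Suppose that $\sum_{k<i\le bk}\lambda_i\ge\tail(M)/2$. By (M1), with probability $0.99$ the first $bk$ rows of $Z$ have least singular value at least $\sqrt m/2$. Then $\lambda_i(Z^TMZ)\ge m\lambda_i/4$ for $i\le bk$, and we are done.

Otherwise let $M'$ be $M$ with its first $bk$ diagonal entries set to zero. Then $t=\tr M'\ge\tail(M)/2$ and $\|M'\|\le t/((b-1)k)$. Let $Y=Z^TM'Z\preceq Z^TMZ$. Its trace has mean $mt$ and variance at most $2mt^2$. Also $\E\|Y\|_F^2=mt^2+m(m+1)\tr M'^2\le Cm^2t^2/(bk)$. So with probability $0.99$, $\tail(Y)\ge\tr Y-\sqrt k\,\|Y\|_F\ge mt/4$.
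\end{proof}

\begin{lemma}\label{lem:l1}
Let $b$ be a bounded random vector in $\R^n$ with $\E\dist(b,V)\ge\alpha$ for all $V$ of dimension at most $k$. With probability $0.99$, a standard Gaussian $Z\in\R^{n\times(k+1)}$ satisfies $\E_b|\inp b{Z\theta}|\ge c\alpha/k^3$ for all unit vectors $\theta$.
\end{lemma}
\begin{proof}
Consider the seminorm $\|z\|=\E_b|\inp bz|$. For a subspace $U$ of dimension at most $k$, let $\|z\|_U=\inf_{u\in U}\|z-u\|$. Auerbach's lemma and the Hahn--Banach theorem, applied modulo the null space of $\|\cdot\|$, give a linear map $P:\R^n\to U$ with $\|Pz\|\le k\|z\|$ for all $z$ and $\|Pu-u\|=0$ for $u\in U$. So for $z\sim\gamma$,
\[
(k+1)\E\|z\|_U\ge\E\|z-Pz\|=\sqrt{2/\pi}\,\E|b-P^Tb|\ge\sqrt{2/\pi}\,\alpha .
\]
Apply (G5) to each column of $Z$, with $U$ the span of the other columns. With probability $0.99$, every column is at distance at least $c\alpha/k^2$ from the span of the others in the seminorm. Then $\|Z\theta\|\ge\max_i|\theta_i|\cdot c\alpha/k^2$.
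\end{proof}

\section{Low rank is hard to see from linear measurements}\label{app:rank}

This appendix proves Lemma~\ref{lem:sketch}.

\paragraph{Matching moments.}
Let $D=\lceil\log_2m\rceil$ and $M=10^5$. Interpolation at the nodes $1$ and $Mj^4$, $1\le j\le D$, gives $P(0)=c_0P(1)+\sum_{j\geq1}c_jP(Mj^4)$ for all polynomials of degree at most $D$. By \eqref{eq:lagrange},
\[
|c_j|=\frac{|\beta_j|}{Mj^4-1}\prod_{l\ne j}\frac{l^2}{l^2+j^2}\le\frac{8\cdot2^{-j}}{Mj^4}\quad(j\ge1),\qquad|c_0-1|\le\frac8M .
\]
Move the terms with negative coefficients to the left side and normalize. The two sides become laws of a variable $b\ge0$ with the same first $D$ moments. Let $\mu_0$ and $\mu_1$ be the corresponding laws of $a=\pm\sqrt b$, with a uniform sign. Their first $2D$ moments agree. Under both, $\E a^2\le10$ and $a^2\le MD^4$. Under $\mu_0$ we have $\Pr[a\ne0]\le8/M$, and under $\mu_1$ we always have $|a|\ge1$.

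Let $r=\lfloor k/20\rfloor$, and define $\mathcal A_0$ and $\mathcal A_1$ as the laws of
\[
A=\frac1{\sqrt m}\Big(W_1G_1^T+G_2W_2^T+\sum_{i=1}^ma_iy_iz_i^T\Big).
\]
Here $W_1,W_2,G_1,G_2\in\R^{m\times r}$ and $y_i,z_i\in\R^m$ are standard Gaussian, the $a_i$ have law $\mu_0$ or $\mu_1$, and all are independent. Item 1 and the bound on the rank are immediate. By (M1) applied to $0.9m$ columns, an $m\times m$ Gaussian matrix has at most $0.1m$ singular values below $c\sqrt m$, with probability $1-o(1)$. So under $\mu_1$ the matrix $\sum_ia_iy_iz_i^T$ has at most $0.2m$ singular values below $c^2m$. The other two terms have total rank at most $2r$, and item 2 follows.

\paragraph{Reducing item 3 to one observation.}
Let $\Lambda=\log^4m$, and let $\mathcal S$ be a space of matrices of dimension $t\le m^2/\Lambda^4$. We will show that the two laws of $A+\Lambda\Pi_{\mathcal S^\perp}\Xi$ are within $o(1)$, where $\Xi$ is a standard Gaussian matrix. For exact measurements, take $\mathcal S$ to be the span of the $X_e$. For noisy ones, let $\mathcal S$ be spanned by the right singular vectors of the map $A\mapsto(\inp{X_e}A)_e$ with singular value above $1/\Lambda$. There are at most $\Lambda^2\sum_e\|X_e\|_F^2\le m^2/\Lambda^4$ of them. Applying the map to the observation gives the measurements with Gaussian noise of covariance at most $\mathrm{Id}$, and we can add the remaining noise.

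\paragraph{The first two terms supply noise on $\mathcal S$.}
We claim that with probability $1-o(1)$ we have $\|W_1\|,\|W_2\|\le2\sqrt m$ and
\begin{equation}\label{eq:inject}
\|W_1^TX\|_F^2+\|XW_2\|_F^2\ge cm\|X\|_F^2\qquad\text{for all }X\in\mathcal S .
\end{equation}
Let $S_1,\dots,S_t$ be an orthonormal basis of $\mathcal S$. Let $E\subseteq\R^m$ be spanned by the eigenvectors of $\sum_lS_l^TS_l$ with eigenvalue above $m/\log^2m$. This matrix has trace $t$, so $\dim E=o(m)$. By (M1), with probability $1-o(1)$ the bounds on the norms hold, and
\begin{equation}\label{eq:right}
\|XW_2\|_F\ge\tfrac12\sqrt r\,\|X\Pi_E\|_F-2\sqrt m\,\|X\Pi_{E^\perp}\|_F\qquad\text{for all }X.
\end{equation}
For a Gaussian vector $g$, let $B=\sum_ig_iB_i$ be the $t\times m$ matrix with rows $g^TS_l\Pi_{E^\perp}$. Then $\sum_iB_iB_i^T\preceq\mathrm{Id}$ and $\|\sum_iB_i^TB_i\|\le m/\log^2m$. For a unit vector $u$, Wick's formula and Cauchy--Schwarz give
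\[
\E|BB^Tu|^2\le\Big|\sum_iB_iB_i^Tu\Big|^2+2\sum_{i,j}|B_jB_i^Tu|^2\le1+\frac{2m}{\log^2m}.
\]
Apply (M2) to the matrices $\E BB^T-BB^T\preceq\mathrm{Id}$, as $g$ runs over the $r$ columns of $W_1$. With probability $1-o(1)$,
\[
\|W_1^TX\|_F^2\ge\|W_1^TX\Pi_{E^\perp}\|_F^2\ge r\|X\Pi_{E^\perp}\|_F^2-o(m)\|X\|_F^2\qquad\text{for all }X\in\mathcal S .
\]
This proves \eqref{eq:inject} when $\|X\Pi_{E^\perp}\|_F/\|X\|_F$ exceeds a small constant, and \eqref{eq:right} proves it otherwise.

Fix such $W_1,W_2$. The matrix $(W_1G_1^T+G_2W_2^T)/\sqrt m+\Lambda\Pi_{\mathcal S^\perp}\Xi$ is a centered Gaussian. Its inner product with $X$ has standard deviation at least
\[
\max\big\{c\|\Pi_{\mathcal S}X\|_F-C\|\Pi_{\mathcal S^\perp}X\|_F,\ \Lambda\|\Pi_{\mathcal S^\perp}X\|_F\big\}.
\]
So its inverse covariance $\mathcal J$ satisfies $\mathcal J\preceq C(\Pi_{\mathcal S}+\Lambda^{-2}\Pi_{\mathcal S^\perp})$, and $\|\mathcal J\|_F\le Cm/\Lambda^2$.

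\paragraph{Replacing one term at a time.}
Change the laws of $a_1,\dots,a_m$ from $\mu_0$ to $\mu_1$ one by one. At each step the other rank-one terms are an independent summand. So it suffices to compare the two laws of $aY$ plus the Gaussian matrix above, where $Y=yz^T/\sqrt m$. Since $\E\|\mathcal JY\|_F^2=\|\mathcal J\|_F^2/m$, (G6) shows that the event
\[
\mathcal E=\big\{\|\mathcal JY\|_F\le\|\mathcal J\|_F\log^2m/\sqrt m\big\}
\]
fails with probability $O(m^{-2})$. Restrict both laws to $\mathcal E$, and take their densities with respect to the law of the Gaussian matrix. Let $Y',\mathcal E'$ be an independent copy of $Y,\mathcal E$. The densities of the shifts by $aY$ and $a'Y'$ have inner product $\exp(aa'\inp{Y'}{\mathcal JY})$. So the squared $L^2$ distance between the two restricted densities is
\[
\sum_{j>2D}\frac{(\E_{\mu_0}a^j-\E_{\mu_1}a^j)^2}{j!}\,\E\big[1_{\mathcal E}1_{\mathcal E'}\inp{Y'}{\mathcal JY}^j\big]\le4\sum_{j>2D}\Big(\frac{eMD^4\|\mathcal J\|_F\log^2m}m\Big)^j .
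\]
Here we applied (G6) to $Y'$ for fixed $Y$, which also justifies expanding the exponential. The ratio of this series is $O(1/\log^2m)$, so its sum is $O(m^{-4})$. Each step therefore costs $O(m^{-2})$ in total variation, and the $m$ steps together cost $o(1)$. This proves item 3. \qed

\end{document}
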